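\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{const}[thm]{Construction}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

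\title{A Welschinger invariant in characteristic two for curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welschinger invariants and their quadratic enrichments count rational curves with weights recording the fields of definition of the branches at their nodes. These theories exclude characteristic $2$, and their invariance fails in positive genus. We show that in characteristic $2$ the sum of the Arf invariants of the nodes of all plane curves of degree $d$ and genus $g$ through $3d+g-1$ general points does not depend on the points, whatever the genus. We prove that this sum is the class of $(N_{d,g}-W_{d,g})/4$, where $N_{d,g}$ is the complex count and $W_{d,g}$ is the tropical Welschinger number. The invariance statement extends to linear systems on arbitrary smooth projective surfaces under a dimension hypothesis. As an application we determine the parity of the number of non-split nodes over finite fields of characteristic $2$.
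\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about enriched counts of nodal curves over a field of characteristic $2$. Over the real numbers, Welschinger \cite{Wel} discovered that the number of rational curves through given points becomes independent of the points once each curve is given a sign, read off from its nodes. Levine \cite{Lev} and Kass, Levine, Solomon and Wickelgren \cite{KLSW} replaced this sign with a quadratic form. A node with tangent cone $\alpha X^2+\beta XY+\gamma Y^2$ contributes the square class of $\beta^2-4\alpha\gamma$, and the count of \cite{KLSW} is an invariant in the Grothendieck--Witt ring of any perfect field of characteristic other than $2$ and $3$. For the plane, it is computed in \cite{BRW}.

In characteristic $2$ this weight carries no information, since $\beta^2-4\alpha\gamma$ is a square. The branches of the node are instead described by the Arf invariant $\alpha\gamma/\beta^2$, which lies in $k/\wp(k)$, where $\wp(a)=a^2+a$. We address the problem of finding the counterpart of Welschinger's theorem for these invariants.

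An example shows what to expect. Consider a rational elliptic surface
\[
y^2+txy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[t],\quad \deg a_i\le i,
\]
with twelve nodal fibers over the affine line. Its discriminant has the form $\Delta=a_3^4+t^3a_3^3+t^4b$ with $b\in k[t]$ and $a_3(0)\ne0$, and the node over a root of $\Delta$ has Arf invariant $(ta_2+a_3)/t^3$. By the residue theorem,
\begin{equation}\label{eq:example}
\sum_{\Delta(t)=0}\frac{ta_2+a_3}{t^3}
=\operatorname{Res}_{t=0}\frac{ta_2+a_3}{t^3}\,\frac{d\Delta}{\Delta}=1 .
\end{equation}
Thus the sum is constant, and it is not zero.

In general, let $Z\subset\P^2_k$ be a finite \'etale subscheme of degree $3d+g-1$. We let $\Arf_{d,g}(Z)\in k/\wp(k)$ be the sum of the Arf invariants of all nodes of all irreducible curves of degree $d$ and genus $g$ containing $Z$. It is defined when $Z$ is \emph{enumerative}, which is a dense open condition; see Definition~\ref{df:enum}. Let $N_{d,g}$ be the number of such curves over $\mathbb C$, and let $W_{d,g}$ be the tropical Welschinger number, recalled in Section~\ref{sec:floor}. For $g=0$ this is the Welschinger invariant for $3d-1$ real points. The two numbers are congruent modulo $4$. We prove the following.

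\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $2$, let $d\ge1$ and $0\le g\le\binom{d-1}2$. For every enumerative subscheme $Z\subset \P^2_k$ of degree $3d+g-1$,
\[
\Arf_{d,g}(Z)=\frac{N_{d,g}-W_{d,g}}{4}\qquad\text{in } k/\wp(k).
\]
\end{thm}

The field need not be perfect, and the points of $Z$ need not be rational. For cubics the right hand side is $(12-8)/4$, in agreement with \eqref{eq:example}.

The absence of a restriction on the genus contrasts with the real case, where the count with Welschinger signs depends on the points already in genus $1$ \cite{IKS03}. In positive genus $W_{d,g}$ is an invariant of tropical curves \cite{IKS09}. It computes real counts, and quadratic counts in characteristic zero or large characteristic, for points near the tropical limit \cite{Mik,JPP}. Theorem~\ref{thm:main} shows that its class modulo $8$ is visible on every enumerative configuration in characteristic $2$, as long as $\F_4\not\subset k$. Arf invariants of singular points also occur in Takeuchi's work on local epsilon factors \cite{Tak}, but we know of no earlier invariance statement for them on Severi varieties.

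The independence of the constraints is not special to the plane.

\begin{thm}\label{thm:surfaces}
Let $S$ be a smooth projective surface over a field $k$ of characteristic $2$, let $|L|$ be a linear system on $S$, and let $\delta\ge1$. Suppose that over $\overline k$ the non-reduced curves have codimension at least $\delta+2$ in $|L|$, and that the reduced curves with delta invariant at least $\delta$ have codimension at least $\delta$. Then the total Arf invariant of the $\delta$-nodal curves in an enumerative linear subsystem $\Lambda\subset|L|$ of dimension $\delta$ does not depend on $\Lambda$.
\end{thm}

We do not compute this invariant for general $S$, and we do not discuss characteristic $3$.

\medskip
Here is an outline of the proofs. In Section~\ref{sec:families} we show that the total Arf invariant is unramified as the constraints vary. The only degeneration that matters is a cusp, where $\beta$ vanishes and $\alpha\gamma/\beta^2$ has a pole. In characteristic $2$ the Hessian of a node is $\beta^2$, and it divides the Jacobian of the enumerative problem. Hence the pole disappears on taking the trace. Nothing is required of the remaining factor of the Jacobian, and this is why the genus plays no role.

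It remains to compute one example for each $(d,g)$. For this we use the floor decompositions of Brugall\'e and Mikhalkin \cite{BM}. In characteristic $2$ the curves with an elevator of even weight are wildly ramified, and we do not determine their Arf invariants one at a time. Instead we work over a power series ring over $\Z_2$, and consider the sum
\[
\Theta=\sum\frac{(r-r')^2}{16\,(x(\nu)-r)(x(\nu)-r')}
\]
over all curves, all nodes $\nu$, and all pairs $\{r,r'\}$ of neighboring critical values of the coordinate $x$. We show that $\Theta$ has no poles. Modulo $2$ it represents the total Arf invariant. At the tropical limit in characteristic $0$ it is an explicit sum over roots of unity. Comparing the two gives Theorem~\ref{thm:main}. This is done in Sections~\ref{sec:necks} and~\ref{sec:formula}.

\medskip
Section~\ref{sec:applications} contains the consequences over finite fields.

\section{Background}

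\subsection{Notation}
Throughout, $k$ has characteristic $2$. The genus of an irreducible curve is its geometric genus. For a reduced curve $C$, we write $\delta(C)$ for the sum of the delta invariants of its singular points over an algebraic closure. A node is a double point with two distinct tangents. We identify $H^1(k,\Z/2)$ with $k/\wp(k)$. This group does not change when $k$ is replaced by its perfect closure.

We use the following consequence of duality \cite{SS}.

\begin{lemma}\label{lm:trace}
Let $O$ be a henselian discrete valuation ring with fraction field $K$. Let $A$ be a finite $O$-algebra defined by $m$ equations in a smooth $O$-scheme of relative dimension $m$, and let $J\in A$ be their Jacobian determinant. If $J$ is invertible in $A\otimes K$, then $\Tr_{A\otimes K/K}(h/J)\in O$ for all $h\in A$.
\end{lemma}

\subsection{Arf invariants}\label{sec:arf}
Consider a finite set of nodal curves over $\overline k$ which is stable under $\operatorname{Aut}(\overline k/k)$. Choose one branch at each node of each curve.

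\begin{defi}
The \emph{total Arf invariant} of the set is the class in $H^1(k,\Z/2)$ whose value on an automorphism is the parity of the number of chosen branches that it sends to branches that were not chosen.
\end{defi}

This is a character, and it does not depend on the choices. It is additive on disjoint unions, and it vanishes if the choice can be made equivariantly.

Suppose given an equivariant function $\nu\mapsto a_\nu\in\overline k$ on the nodes, together with an equivariant identification of the two branches at $\nu$ with the two roots of $v^2+v=a_\nu$. Then
\begin{equation}\label{eq:arfsum}
\text{the total Arf invariant is the class of }\ \sum_\nu a_\nu .
\end{equation}
Indeed, the sum of the chosen roots is a root of $v^2+v=\sum a_\nu$, and an automorphism moves it by the value of the character.

If the tangent cone at $\nu$ is $\alpha X^2+\beta XY+\gamma Y^2=(aX+bY)(a'X+b'Y)$, then $ab'/\beta$ and $a'b/\beta$ are the roots of $v^2+v=\alpha\gamma/\beta^2$. So we may take $a_\nu=\alpha\gamma/\beta^2$.

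Let a family of curves have local equation $f$ and parameters $s_1,\dots,s_\delta$. We call a member \emph{transverse} if its singularities are exactly $\delta$ nodes $\nu_1,\dots,\nu_\delta$ and
\[
\det\big(\partial f/\partial s_j(\nu_i)\big)\neq0 .
\]
In Theorem~\ref{thm:surfaces}, the system $\Lambda$ is called \emph{enumerative} if all of its geometric members are reduced, and those with $\delta(C)\ge\delta$ are transverse. This is an open condition on $\Lambda$.

\subsection{Severi varieties}\label{sec:severi}
Fix $d$ and $g$, and put $n=3d+g-1$ and $\delta=\binom{d-1}{2}-g$. Let $V\subset|\cO_{\P^2}(d)|$ be the closure of the locus of irreducible curves of genus $g$.

Christ, He and Tyomkin \cite{CHT} proved Zariski's theorem in every characteristic: the reduced plane curves of degree $d$ with delta invariant $j$ form a locus of pure codimension $j$, and the general member of each component is nodal. In particular $\dim V=n$. The nodes of a plane curve of degree $d$ impose independent conditions on curves of degree $d$. Hence $V$ is smooth at each irreducible curve with $\delta$ nodes and no other singularity, and its tangent space there consists of the curves through the nodes.

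\begin{defi}\label{df:enum}
A linear system $\Lambda\subset|\cO_{\P^2}(d)|$ of dimension $\delta$ is \emph{$V$-enumerative} if every geometric point of $\Lambda\cap V$ is a transverse member of $\Lambda$. We then write $\Arf_{d,g}(\Lambda)$ for the total Arf invariant of $\Lambda\cap V$. A finite \'etale subscheme $Z$ of degree $n$ is \emph{enumerative} if the curves containing it form such a system $\Lambda_Z$, and we set $\Arf_{d,g}(Z)=\Arf_{d,g}(\Lambda_Z)$.
\end{defi}

A general $Z$ is enumerative. Indeed, it lies on no curve of a given proper closed subset of $V$ of dimension less than $n$. Moreover the normal bundle of the normalization of a $\delta$-nodal irreducible curve has $h^0=n$ and $h^1=0$, and $n$ general points of the curve impose independent conditions on its sections.

In characteristic $0$ we also need a theorem of Diaz and Harris \cite[Theorem 1.4]{DH}. If a divisor in $V$ consists generically of curves of genus $g$ which are not nodal, then its general member has, besides nodes, exactly one ordinary cusp, tacnode or triple point.

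\subsection{Floor decompositions}\label{sec:floor}
Choose $n$ points $(l_i,m_i)\in\Z^2$ in tropically general position, such that the $l_i$ are distinct and even and
\[
\max_i|l_i|\ll m_1\ll m_2\ll\dots\ll m_n .
\]
We tropicalize using valuations. The tropical curves of degree $d$ and genus $g$ through these points are trivalent, and have the following shape \cite{Mik,BM}.

Such a curve is the union of $d$ \emph{floors} and of vertical edges, called \emph{elevators}. Each floor is a path which projects bijectively, with slope one, to the horizontal axis. There are $d$ unbounded elevators, of weight $1$, and $d+g-1$ bounded ones, each joining two floors. Each floor and each elevator passes through exactly one of the $n$ points, whose index we call its \emph{label}. In particular the elevators have distinct abscissae.

Over the interval spanned by the $l_i$, the floor with label $j$ stays at a distance from the height $m_j$ which is bounded in terms of $d$ and the $l_i$. Our choice of the $m_j$ therefore implies:
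\begin{equation}\label{eq:midpoint}
\begin{gathered}
\text{over this interval the floors are disjoint,}\\
\text{and none contains the midpoint of a bounded elevator.}
\end{gathered}
\end{equation}

Write $w_e$ for the weight of a bounded elevator $e$. In residue characteristic $0$, exactly $\prod_e w_e^2$ algebraic curves through given lifts of the $n$ points tropicalize to a given curve $\Gamma$ \cite{Mik,BM,Tyo}. The number $W_{d,g}$ counts the curves $\Gamma$ all of whose weights are odd. We set
\[
N'_{d,g}=\sum_\Gamma\Big(\prod_e w_e^2\Big)\sum_e\frac{w_e^2-1}{12}.
\]

\begin{lemma}\label{lm:BG}
The number $N'_{d,g}$ is an integer, and $N_{d,g}-W_{d,g}\equiv4N'_{d,g}\pmod{16}$.
\end{lemma}

\begin{proof}
Put $h=q-2+q^{-1}$. Then
\[
[w]^2:=\frac{q^w-2+q^{-w}}{q-2+q^{-1}}=w^2+\frac{w^2(w^2-1)}{12}\,h+\cdots
\]
lies in $\Z[h]$. So the Block--G\"ottsche polynomial $\sum_\Gamma\prod_e[w_e]^2$ of \cite{BG} lies in $\Z[h]$, and begins with $N_{d,g}+N'_{d,g}h$. At $q=-1$ we have $h=-4$, and the value of the polynomial is $W_{d,g}$.
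\end{proof}

\section{Total Arf invariants in families}\label{sec:families}

The field $k$ is algebraically closed until Section~\ref{sec:invariance}.

\subsection{Specialization of branches}
The first assertions of the next lemma are the classical theorem on simultaneous normalization. We recall the argument because we need its effect on branches.

\begin{lemma}\label{lm:branches}
Consider a flat family of curves on a smooth surface over an excellent strictly henselian discrete valuation ring $O$, with geometrically reduced fibers. Let $z$ be a singular point of the special fiber, with delta invariant $\delta_z$. The delta invariants of the geometric singular points of the generic fiber which specialize to $z$ add up to at most $\delta_z$. If equality holds, then after a finite extension of $O$ the normalization of the family is smooth over the base above $z$.

If equality holds and all branches at $z$ are smooth, then one can choose equivariantly a branch at each node specializing to $z$.
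\end{lemma}

\begin{proof}
Pass to a finite extension $O'$, with uniformizer $\pi$, over which the normalizations of both fibers are smooth and all branches are rational. Let $A$ be the local ring of the family at $z$ and $\widetilde A$ its normalization.

The ring $\widetilde A/\pi$ has no embedded points and agrees generically with $A/\pi$. So it lies between $A/\pi$ and the normalization of $A/\pi$. It follows that $\widetilde A/A$ is free over $O'$ of rank at most $\delta_z$. This rank is the sum in the statement. In case of equality, $\widetilde A/\pi$ is the normalization of $A/\pi$, so that $\widetilde A$ is smooth over $O'$.

In that case the completion of $\widetilde A$ has one factor for each branch at $z$. Each branch of the generic fiber at a point specializing to $z$ thus specializes to a branch at $z$. This map is invariant under the Galois group, because $O$ is strictly henselian. If a branch at $z$ is smooth, then the completion of $A$ surjects onto the corresponding factor by Nakayama's lemma. Hence the two branches of a node specialize to different branches at $z$. Order the branches at $z$, and choose the smaller of the two.
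\end{proof}

\subsection{Singularities in small codimension}

\begin{lemma}\label{lm:codim}
Consider a family of reduced plane multi-germs over a smooth variety $W$, with total delta invariants $\delta(w)\le\delta_0$. Suppose that $W$ is \'etale over $W_0\times\A^N$, and that the coordinates of $\A^N$ enter the equations affinely and realize arbitrary jets of order $3\delta_0+4$ at any $\delta_0$ distinct points. Let $w\in W$ be a point of codimension at most $\delta+1$ with $\delta(w)\ge\delta$. Then one of the following holds:
\begin{enumerate}
\item[(a)] all singular points are nodes;
\item[(b)] $\delta(w)=\delta$ and all branches are smooth;
\item[(c)] there are exactly $\delta$ singular points, each with delta invariant $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count parameters of clusters of infinitely near points, as in \cite{KP}. To a singular point $z$, attach the cluster consisting of $z$ and of the points infinitely near to it where the curve has multiplicity at least $2$. Let $\mu_1,\dots,\mu_c$ be the multiplicities, so that $\delta_z=\sum\binom{\mu_i}2$.

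Such clusters depend on at most $c+1$ parameters. Passing through a given one imposes $\sum\binom{\mu_i+1}{2}\le 3\delta_z$ affine conditions on $\A^N$, by the Hoskin--Deligne formula \cite{Lip}. The conditions at different points are independent. So the locus where given types of clusters occur has codimension at least
\[
\delta(w)+\sum_z\varepsilon(z),\qquad\text{where}\quad\varepsilon(z)=\sum_i(\mu_i-1)-1\ge0 .
\]

The clusters with $\varepsilon\le1$ have multiplicities $(2)$, $(2,2)$ or $(3)$, and only the first has $\varepsilon=0$. A general curve through one of them has respectively a node, a tacnode or an ordinary triple point, hence smooth branches. The presence of a singular branch at such a point therefore raises the codimension by at least one.

If $\delta(w)=\delta+1$ we get (a). If $\delta(w)=\delta$ and some branch is singular, then all the $\varepsilon(z)$ vanish and we get (c). The remaining case is (b).
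\end{proof}

\subsection{Deformation invariance}

\begin{prop}\label{prop:local}
Let $W\to B$ be the henselization, at a closed point $w_0$, of a smooth morphism of smooth $k$-varieties of relative dimension $\delta$. Let $(C_w)_{w\in W}$ be a flat family of reduced curves on a smooth projective surface, and let $\Sigma=\{w:\delta(C_w)\ge\delta\}$. Suppose that $w_0$ is the only point of $\Sigma$ in the closed fiber, and that all geometric points of $\Sigma$ in the generic fiber are transverse. Then the total Arf invariant of the latter vanishes.
\end{prop}

\begin{proof}
We first enlarge the family. Choose \'etale coordinates $x,y$ at each singular point of $C_{w_0}$. Add to the local equation there a generic polynomial in $x,y$ of large degree, with independent coefficients for the different points. This gives a family of multi-germs over the henselization $W'$ of $W\times\A^N$. It lies over the henselization $B'$ of $B\times\A^N$. The coordinates $x,y$ separate the nearby singular points, so Lemma~\ref{lm:codim} applies.

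The locus $\Sigma'\subset W'$ where the total delta invariant is at least $\delta$ is constructible, and closed by Lemma~\ref{lm:branches}. It is finite over $B'$, since its closed fiber is a point. Transversality is an open condition. Hence the total Arf invariant of $\Sigma'$ is a $\Z/2$-torsor on an open subset of $B'$ containing the generic point of $B$. It is enough to prove that this torsor is trivial.

Since $B'$ is regular and strictly henselian, purity of the branch locus \cite[X]{SGA} reduces us to the strict henselization $O$ of $B'$ at a point of codimension $1$. Let $K=\Frac O$. Group the points of $\Sigma'(\overline K)$ according to their specialization $w$, which has codimension $\delta+1$ in $W'$. We show that each group has trivial total Arf invariant over $K$. In cases (a) and (b) of Lemma~\ref{lm:codim}, this follows from Lemma~\ref{lm:branches}.

In case (c), each curve of the group has exactly one node specializing to each singular point $z_1,\dots,z_\delta$. Let $s_1,\dots,s_\delta$ be relative coordinates on $W'$, and let $f_i(x_i,y_i;s)$ be the equation near $z_i$. Let $A$ be the local ring at $(w,z_1,\dots,z_\delta)$ of the $O$-scheme defined by
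\[
f_i=\frac{\partial f_i}{\partial x_i}=\frac{\partial f_i}{\partial y_i}=0,\qquad 1\le i\le\delta .
\]
There are $3\delta$ equations in $3\delta$ variables. The algebra $A$ is finite over $O$, and its $\overline K$-points are the curves of the group.

Let $\alpha_iX^2+\beta_iXY+\gamma_iY^2$, with coefficients in $A$, be the quadratic part of $f_i$ at $(x_i,y_i)$. On $A$ the differential of $f_i$ involves only the $ds_j$. The Hessian of $f_i$ in $(x_i,y_i)$ is $4\alpha_i\gamma_i-\beta_i^2=\beta_i^2$. So the Jacobian matrix is block triangular, with determinant
\[
J=\det\Big(\frac{\partial f_i}{\partial s_j}\Big)\prod_i\beta_i^2 .
\]
It is invertible over $K$ by transversality. The element $a=\sum_i\alpha_i\gamma_i/\beta_i^2$ satisfies $aJ\in A$, so $\Tr(a)\in O$ by Lemma~\ref{lm:trace}. By \eqref{eq:arfsum}, $\Tr(a)$ represents the total Arf invariant of the group. It is trivial because $O=\wp(O)$.
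\end{proof}

\subsection{Independence of the constraints}\label{sec:invariance}
Let $\Gr$ be the Grassmannian of linear subsystems of dimension $\delta$, and let $U\subset\Gr$ be a dense open subset. Suppose that a class in $H^1(U,\Z/2)$ is unramified along every divisor of $\Gr_{\overline k}$. Since $\Gr_{\overline k}$ is simply connected, the class is trivial on $U_{\overline k}$ by purity. It therefore comes from $H^1(k,\Z/2)$, and takes the same value at all points of $U$.

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
We may assume that the open set $U$ of enumerative systems is not empty. Over $U$, the $\delta$-nodal curves, their nodes and their branches form finite \'etale covers. So the total Arf invariant is a class in $H^1(U,\Z/2)$.

Let $Y\subset|L|$ be irreducible and closed. The variety of pairs $(\Lambda,C)$ with $C\in\Lambda\cap Y$ is irreducible, of dimension $\dim\Gr+\delta-\operatorname{codim}Y$. By the hypotheses, outside a subset of codimension $2$ in $\Gr_{\overline k}$, the system $\Lambda$ contains only reduced curves, finitely many of which satisfy $\delta(C)\ge\delta$. Applying Proposition~\ref{prop:local} at each of these shows that our class is unramified at $\Lambda$.
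\end{proof}

\begin{thm}\label{thm:constant}
There is an element $c_{d,g}\in\F_2$ such that $\Arf_{d,g}(\Lambda)$ is the class of $c_{d,g}$, for every field $k$ of characteristic $2$ and every $V$-enumerative system $\Lambda$ over $k$.
\end{thm}

\begin{proof}
We apply the same argument over $\F_2$, with $U$ the set of $V$-enumerative systems. Let $\Lambda$ be a general point of a divisor of $\Gr_{\overline\F_2}$. Then $\Lambda\cap V$ is finite, and it avoids any given closed subset of $V$ of codimension $2$.

By stable reduction, the genera $g_i$ of the components of the support of a curve in $V$ add up to at most $g$. If the curve is not reduced, their degrees $d_i$ add up to less than $d$. Such curves depend on at most $\sum(3d_i+g_i-1)\le n-3$ parameters. So every $C\in\Lambda\cap V$ is reduced.

If $\delta(C)>\delta$, then $C$ is nodal by Zariski's theorem, and so are all nearby curves. The solutions specializing to $C$ then contribute trivially, by Lemma~\ref{lm:branches}.

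If $\delta(C)=\delta$, then families through $C$ with delta invariant at least $\delta$ can be normalized simultaneously, by the same lemma. So the number of irreducible components is constant in such families. Hence $V$ coincides near $C$ with the locus of curves with delta invariant at least $\delta$, and Proposition~\ref{prop:local} applies.
\end{proof}

\section{Curves through stretched configurations}\label{sec:necks}

Let $F$ be an algebraically closed complete non-archimedean field of any characteristic, with valuation ring $\cO$ and maximal ideal $\fm$. Fix a nonzero $t\in\fm$, and points $p_i=(x_i,y_i)$ with
\[
|x_i|=|t|^{l_i},\qquad |y_i|=|t|^{m_i}\qquad(1\le i\le n).
\]

\subsection{Necks}
We use the tropicalization of parametrized curves, which is available in all characteristics \cite{Tyo,CHT}. An irreducible curve of degree $d'$ and genus $g'$ gives a tropical curve of genus at most $g'$ with at most $3d'$ ends. So it contains at most $3d'+g'-1$ points in tropically general position.

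It follows that every stable map $C\to\P^2_F$ of degree $d$ and genus $g$ through the $p_i$ is the normalization of an irreducible curve of genus $g$. There are finitely many such maps, as a positive dimensional family would pass through one more general point.

The skeleton of $C$, punctured at the preimage of the coordinate lines, is one of the curves $\Gamma$ of Section~\ref{sec:floor}. Since $\Gamma$ has genus $g$, all components of the stable reduction are rational. We write $\rho$ for the retraction onto $\Gamma$. The \emph{neck} of a bounded elevator $e$ is the open annulus $A_e$ of points retracting to the interior of $e$. The lemma below describes it in a way that does not depend on the characteristic; compare the deformation patterns of \cite{Shu}.

\begin{lemma}\label{lm:neck}
Let $e$ be a bounded elevator with label $i$. Write $A_e=\{|\tau|<|z|<1\}$.
\begin{enumerate}
\item The function $x$ maps $A_e$ with degree $2$ onto an open disc $D_e$ of radius $|x_i|$. The cover has an equation $z^2-sz+p=0$, where $s$ identifies $D_e$ with the open unit disc and $p\in\tau\,\cO[[s]]^\times$.
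\item Let $D_e^\circ=\{|s|\le|\tau|^{1/2}\}\subset D_e$. The branch divisor of $A_e\to D_e$ has degree $2$ and lies in $D_e^\circ$. It is reduced if $F$ has characteristic $0$. The map $x\colon C\to\P^1$ is unramified outside the necks.
\item If two distinct points of $C$ have the same image in $\P^2$, with $x$-coordinate in $D_e^\circ$, then both lie in $A_e$. In particular this coordinate is not a critical value of $x$.
\item Two distinct points of $C$ with the same image either lie in the same neck, or retract to floors or elevators with different labels.
\end{enumerate}
\end{lemma}

\begin{proof}
The neck is the generic fiber of the formal node $\cO[[z,z']]/(zz'-\tau)$. The function $x/x_i$ reduces to a coordinate on each of the two components through this node, because floors have slope one. So
\[
x/x_i=c+\lambda z+\lambda'z'+\cdots\qquad\text{with }c,\lambda,\lambda'\in\cO^\times .
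\]
The ring of the node is therefore free over $\cO[[x/x_i-c]]$ with basis $1,z$. Let $s$ and $p$ be the trace and the norm of $z$. Reducing modulo $\fm$ shows that $s$ is a coordinate. Modulo $\tau$, each of $z$ and $z'$ vanishes on one branch, so both norms are divisible by $\tau$. Their product is $\tau^2$, which proves (1).

The branch divisor is $s^2=4p(s)$. Write $p=p_0+p_1s+\cdots$. By Weierstrass preparation this divisor is given by
\begin{equation}\label{eq:weier}
s^2-4q_1s-4q_0=0,\qquad q_j\equiv p_j \pmod{4\tau}.
\end{equation}
Its points lie in $D_e^\circ$. Its discriminant $16(q_0+q_1^2)$ is nonzero in characteristic $0$, as $|q_1^2|<|q_0|$. The $d+g-1$ necks account for all of the ramification allowed by the Riemann--Hurwitz formula. This proves (2).

A point of $D_e^\circ$ has two preimages in $A_e$, counted with multiplicity. They satisfy $|z|=|\tau|^{1/2}$, so they retract to the midpoint of $e$. It has one further preimage over each of the $d-2$ floors not adjacent to $e$. By \eqref{eq:midpoint}, these are distinguished from each other and from the first two by the value of $|y|$. This proves (3).

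Finally, $x$ is injective on the preimage under $\rho$ of a floor, since it has degree one on the corresponding components and annuli. Likewise $y$ is injective on the preimage of an unbounded elevator. This proves (4).
\end{proof}

In (4) and below, vertices are regarded as belonging to floors.

\subsection{Necks in characteristic $2$}
Consider a double cover $z^2+sz+p=0$ of a formal disc with coordinate $s$, over an algebraically closed field of characteristic $2$. Let $x=r+\varphi s+\cdots$ be another coordinate, write $p=p_0+p_1s+\cdots$, and put
\begin{equation}\label{eq:kappa}
\kappa=(p_0+p_1^2)\,\varphi^2 .
\end{equation}
Choose a power series $h$ with
\begin{equation}\label{eq:h}
h^2+h=\frac{p+p_0+p_1s}{s^2}+(p_0+p_1^2)\Big(\frac1s+\frac{\varphi}{x-r}\Big)^2 .
\end{equation}
Then $v=(z+p_1)/s+h$ satisfies
\begin{equation}\label{eq:v}
v^2+v=\frac{\kappa}{(x-r)^2},
\end{equation}
and the involution of the cover sends $v$ to $v+1$. A nonzero multiple of $(x-r)^{-2}$ is not in the image of $\wp$ on Laurent series. So $\kappa$ depends only on the cover and on $x$.

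\begin{nota}\label{nota:theta}
Let $e$ be a bounded elevator. If $F$ has characteristic $0$, let $r,r'$ be the critical values of $x$ on $A_e$. If $F$ has characteristic $2$, let $r$ be the unique critical value and let $\kappa$ be as in \eqref{eq:kappa}. We put, respectively,
\[
\theta_e(x)=\frac{(r-r')^2}{16(x-r)(x-r')}
\qquad\text{and}\qquad
\theta_e(x)=\frac{\kappa}{(x-r)^2}.
\]
When the image of $C$ is nodal, we set
\[
\theta(C)=\sum_{\nu\text{ node}}\ \sum_e\theta_e(x(\nu)).
\]
\end{nota}

In characteristic $2$, and in residue characteristic $0$, the numerator of $\theta_e$ has absolute value $|\tau||x_i|^2$. This is the square of the radius of $D_e^\circ$ in the coordinate $x$. In these two cases we therefore have
\begin{equation}\label{eq:small}
|\theta_e(x)|<1\qquad\text{for }x\notin D_e^\circ .
\end{equation}

\begin{prop}\label{prop:char2}
Let $F$ be the completed algebraic closure of $\F_2((t))$. Suppose that $Z=\{p_1,\dots,p_n\}$ is enumerative, and that each $p_i$ is defined over $\F_2((t))$. Then $\Arf_{d,g}(Z)$ is the class of $\sum_C\theta(C)$.
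\end{prop}

\begin{proof}
Automorphisms over $\F_2((t))$ are isometries. So they respect tropicalizations, labels, and the functions $\theta_e$. By \eqref{eq:arfsum}, it is enough to identify canonically the branches at a node $\nu$ with the roots of
\begin{equation}\label{eq:node}
v^2+v=\sum_e\theta_e(x(\nu)).
\end{equation}
For $|a|<1$, let $\sigma(a)=a+a^2+a^4+\cdots$ be the root of $v^2+v=a$ in $\fm$.

Suppose first that the two branches at $\nu$ have different labels. By Lemma~\ref{lm:neck}(3) and \eqref{eq:small}, all terms on the right of \eqref{eq:node} lie in $\fm$. We assign the root $\sum_e\sigma(\theta_e(x(\nu)))$ to the branch with the smaller label.

Otherwise both branches lie in one neck $A_e$, and are exchanged by its involution. The right hand side of \eqref{eq:h} lies in $\tau\cO[[s]]$, so we may take $h\in\tau\cO[[s]]$. Hence \eqref{eq:v} has a solution $v$ which is meromorphic on the whole of $A_e$. It is close to $1$ near one end of $A_e$, and close to $0$ near the other. Let $v_e$ be the one among $v$ and $v+1$ which is close to $0$ near the lower end. This function is canonical. To the branch given by $P\in A_e$, we assign the root
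\[
v_e(P)+\sum_{e'\ne e}\sigma(\theta_{e'}(x(\nu))).
\]
The two branches receive different roots, as required.
\end{proof}

\subsection{Necks in residue characteristic $0$}

\begin{prop}\label{prop:char0}
Suppose that $\cO/\fm$ has characteristic $0$ and that the image of $C$ is nodal. Then $\theta(C)\in\cO$, and
\[
\theta(C)\equiv-\sum_e\frac{w_e^2-1}{12}\pmod\fm .
\]
\end{prop}

\begin{proof}
Fix a bounded elevator $e$ of weight $w$, and let $\iota$ be the involution of $A_e$ over $D_e$. By \eqref{eq:small} and Lemma~\ref{lm:neck}(3), the only nodes which contribute to $\sum_\nu\theta_e(x(\nu))$ modulo $\fm$ are the pairs $\{P,\iota P\}$ of distinct points on the circle $|z|=|\tau|^{1/2}$ with $y(P)=y(\iota P)$.

On this circle, use the coordinate $u=z/\sqrt{p_0}$. The function $y$ is a constant times $z^{\pm w}$ times a unit of the formal node. So modulo $\fm$ we have
\[
\iota^*u\equiv u^{-1},\qquad s/\sqrt{p_0}\equiv u+u^{-1},\qquad y/\iota^*y\equiv u^{\pm2w}.
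\]
By Hensel's lemma, the equation $y=\iota^*y$ has exactly one solution in each residue class with $u^{2w}=1$. Those with $u\equiv\pm1$ are the fixed points of $\iota$. The others form $w-1$ nodes.

After rescaling, $x$ is an affine function of $s$ on $D_e^\circ$ modulo $\fm$, and $r,r'$ correspond to $u+u^{-1}=\pm2$. At a node we thus have
\[
\theta_e\equiv\frac1{(u+u^{-1})^2-4}=\frac{\zeta}{(1-\zeta)^2},\qquad\zeta=u^2 .
\]
Each node, and each $w$-th root of unity $\zeta\neq1$, arises from two values of $u$. So the contribution of $e$ is
\[
\sum_{\zeta^w=1,\ \zeta\ne1}\frac\zeta{(1-\zeta)^2}
=-\frac14\sum_{j=1}^{w-1}\frac1{\sin^2(\pi j/w)}=-\frac{w^2-1}{12}.\qedhere
\]
\end{proof}

\section{Computation of the invariant}\label{sec:formula}

\subsection{A family in mixed characteristic: construction}

\begin{const}
Let $R=\Z_2[[t,u_1,v_1,\dots,u_n,v_n]]$ and $K=\Frac R$. Consider the points
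\[
p_i=\big(t^{l_i}(1+u_i),\ t^{m_i}(1+v_i)\big).
\]
Let $\M\to\Spec R[1/t]$ be the moduli space of $n$-pointed stable maps to $\P^2$, of degree $d$ and genus $g$, sending the $i$-th marked point to $p_i$.
\end{const}

The space $\M$ is proper over $R[1/t]$ by \cite{AO}. The ring $R[1/t]$ is Jacobson. The residue field at each of its closed points is a local field in which $0<|t|<1$ and $|u_i|,|v_i|<1$. So Section~\ref{sec:necks} applies at every closed point. It also applies to the $t$-adic valuation of $K$, whose residue characteristic is $0$. In particular $\M$ is a finite $R[1/t]$-scheme. It parametrizes birational maps from smooth curves, and the branch divisor of $x$ is finite and flat over $\M$.

The morphism $\Spec R[1/t]\to(\P^2_{\Z_2})^n$ is flat. Hence the configuration of points is generic over $K$, and over the residue field of the prime $(2)$. By Section~\ref{sec:severi}, $\M$ is \'etale over these two points, and the corresponding plane curves are nodal.

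Let $\widetilde K$ be a finite Galois extension of $K$ over which all the curves $C\in\M(\overline K)$, their branches at the nodes, and the critical values of $x$ are defined. Let $\widetilde R$ be the integral closure of $R$ in $\widetilde K$. It is a normal local domain, finite over $R$.

\begin{lemma}\label{lm:label}
Let $r\in\widetilde K$ be a critical value of $x$ on a curve $C\in\M(\widetilde K)$. There is an index $i$ such that $|r|=|t|^{l_i}$ at every closed point of $\Spec\widetilde R[1/t]$ and at every prime of height one over $(t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:neck}(2), $r$ lies in $\widetilde R[1/t]$, and at each of these places $|r|=|t|^{l_i}$ for some $i$. Let $m$ be an odd integer. Since the $l_i$ are even, $r/t^m$ never has absolute value $1$. Hence $\epsilon=(1-r/t^m)^{-1}$ belongs to $\widetilde R[1/t]$, and it is congruent to $0$ or $1$ at each prime of height one over $(t)$.

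By normality $\epsilon\in\widetilde R$, and either $\epsilon$ or $\epsilon-1$ lies in the maximal ideal. In the first case $|r|>|t|^m$ at all our places, and in the second $|r|<|t|^m$ at all of them. The lemma follows by letting $m$ vary.
\end{proof}

The critical values of $x$ on $C$ are thus divided into pairs $\{r,r'\}$ with the same index. At each of the above places, these pairs specialize to the critical values on the necks. Define $\theta(C)\in\widetilde K$ using these pairs and the first formula of Notation~\ref{nota:theta}. The construction is Galois equivariant, so
\[
\Theta=\sum_{C\in\M(\widetilde K)}\theta(C)
\]
belongs to $K$.

\subsection{A family in mixed characteristic: properties}
Let $\fq$ be a prime of height one of $\widetilde R[1/t]$. The two branches at a node $\nu$ of $C$ extend to sections of the smooth curve over $\widetilde R_\fq$. Lemma~\ref{lm:neck}(3), applied at general closed points of $V(\fq)$, gives the following for every critical value $r$:
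\begin{equation}\label{eq:collide}
\begin{gathered}
\text{if }x(\nu)\equiv r\ (\mathrm{mod}\ \fq),\text{ then the two sections meet modulo }\fq,\\
\text{and the map to }\P^2\text{ is not an immersion there.}
\end{gathered}
\end{equation}
Note also that a term of $\theta(C)$ in which $x(\nu)$ has a pole along $\fq$ is regular there, provided that $(r-r')^2/16$ is.

\begin{lemma}\label{lm:horizontal}
The function $\Theta$ is regular at every prime $\fp\subset R$ of height one other than $(t)$ and $(2)$.
\end{lemma}

\begin{proof}
Let $O$ be the strict henselization of $R_\fp$. Its residue characteristic is $0$. Let $A$ be a local factor of the finite $O$-algebra defining $\M_O$. By \eqref{eq:collide}, $\theta$ is integral on the curves belonging to $A$, unless the map at the closed point of $A$ fails to be an immersion. Assume that it does.

By flatness, $\fp$ lies over a point of codimension at most one of $(\P^2)^n$. So the image curve is the general member of a divisor in the Severi variety, with general marked points. By the theorem of Diaz and Harris it has one ordinary cusp, and otherwise nodes. The ramification index of $x$ at the cusp is $2$, by Lemma~\ref{lm:neck}.

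The space of all pointed maps is smooth of dimension $2n$ at this point, since the normal sheaf modulo torsion has degree $3d+2g-3>2g-2$. Near the cusp we can choose a parameter $\xi$ on the universal curve such that
\[
x=r+\xi^2,\qquad y=y_0(\xi^2)+\xi\,(\xi^2-\epsilon)\,y_1(\xi^2),
\]
where $y_1$ is a unit and $\epsilon$ is a function on the space of maps.

The torsion section of the normal sheaf at the cusp is a tangent vector to this space. It lies in the kernel of the differential of the evaluation map, and $d\epsilon$ does not vanish on it. The same holds at every nearby point with $\epsilon=0$. So $\epsilon$ is a local coordinate, and it divides the Jacobian $J$ of the evaluation map.

The node which degenerates to the cusp is given by $\xi^2=\epsilon$, so that $x(\nu)-r=\epsilon$. All other denominators in $\theta$ are units by \eqref{eq:collide} and Lemma~\ref{lm:neck}(2). Hence $J\theta\in A$. By Lemma~\ref{lm:trace}, the contribution of $A$ to $\Theta$ lies in $O$.
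\end{proof}

\begin{lemma}\label{lm:vertical}
The function $\Theta$ is regular at the prime $(2)$. On a dense open subset of $\Spec R[1/t]/(2)$, its value at a closed point is the sum $\sum_C\theta(C)$, defined by the second formula of Notation~\ref{nota:theta}.
\end{lemma}

\begin{proof}
Let $\fq$ lie over $(2)$. The curves are immersed modulo $\fq$, so no difference $x(\nu)-r$ vanishes modulo $\fq$, by \eqref{eq:collide}. It remains to show that $(r-r')^2/16$ is integral at $\fq$ and reduces to $\kappa$.

By Lemmas~\ref{lm:neck} and~\ref{lm:label}, the two critical points over $r$ and $r'$ have the same reduction modulo $\fq$. At this point $x$ has local degree $2$ and different $2$. Complete $\widetilde R_\fq$ and make its residue field algebraically closed. The formal neighborhood of the point is then a cover $z^2-sz+p=0$ of a formal disc. The trace $s$ is a coordinate on the disc, because the different is $2$.

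As in \eqref{eq:weier}, the critical values are the roots $s_1,s_2$ of $s^2-4q_1s-4q_0$, with $q_j\equiv p_j\pmod 4$. Therefore
\[
\frac{(r-r')^2}{16}=(q_0+q_1^2)\Big(\frac{x(s_1)-x(s_2)}{s_1-s_2}\Big)^2 .
\]
This is integral, and its reduction is \eqref{eq:kappa}.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:constant}, we have to compute $c_{d,g}$.

Apply Proposition~\ref{prop:char0} to the $t$-adic valuation of $K$. Since $\prod_e w_e^2$ curves tropicalize to each $\Gamma$, the function $\Theta$ is regular at $(t)$, with residue $-N'_{d,g}$. By Lemmas~\ref{lm:horizontal} and~\ref{lm:vertical}, it is regular at all other primes of height one. As $R$ is a regular local ring, we conclude that
\begin{equation}\label{eq:Theta}
\Theta\in-N'_{d,g}+tR .
\end{equation}

Specialize the $u_i$ and $v_i$ to elements of $t\F_2[[t]]$. Such specializations are Zariski dense in $\Spec R/(2)$. We can therefore choose one which lies in the open set of Lemma~\ref{lm:vertical} and gives an enumerative configuration $Z$ over $\F_2((t))$. By Proposition~\ref{prop:char2} and \eqref{eq:Theta}, the class $\Arf_{d,g}(Z)$ is represented by an element of $N'_{d,g}+t\F_2[[t]]$.

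Now $\wp(\F_2((t)))$ contains $t\F_2[[t]]$ and does not contain $1$. Hence $c_{d,g}\equiv N'_{d,g}\pmod 2$. By Lemma~\ref{lm:BG}, this is $(N_{d,g}-W_{d,g})/4$ modulo $2$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Non-split nodes over finite fields}
Let $k=\F_{2^m}$. Consider the Galois orbits of pairs $(C,\nu)$, where $C$ is an irreducible curve of degree $d$ and genus $g$ containing $Z$, and $\nu$ is a node of $C$. We call an orbit \emph{non-split} if the branches at $\nu$ are not defined over the field of definition of the pair.

\begin{cor}\label{cor:finite}
For every enumerative $Z\subset\P^2_{\F_{2^m}}$ of degree $3d+g-1$, the number of non-split orbits is congruent to $m\,(N_{d,g}-W_{d,g})/4$ modulo $2$.
\end{cor}

\begin{proof}
Evaluate both sides of Theorem~\ref{thm:main} on the Frobenius automorphism. An orbit contributes $1$ exactly when it is non-split. The class of $1$ takes the value $m$ modulo $2$.
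\end{proof}

\subsection{Curves of low degree}
The known values of $N_{d,g}$ and $W_{d,g}$ give the following.
\[
\begin{array}{c|ccccc}
(d,g)&(3,0)&(4,0)&(4,1)&(4,2)&(5,0)\\ \hline
N_{d,g}&12&620&225&27&87304\\
W_{d,g}&8&240&93&15&18264\\
c_{d,g}&1&1&1&1&0
\end{array}
\]
For instance, let $m$ be odd. Among the elliptic quartics through an enumerative configuration of $12$ points over $\F_{2^m}$, there is always one with a non-split node.

\subsection{Pencils}
Take $\delta=1$ and $d\geq3$. There are $\binom{d-1}2$ tropical curves with one elevator of weight $2$, and all remaining weights are $1$. So $(N_{d,g}-W_{d,g})/4=\binom{d-1}2$. Since Theorem~\ref{thm:constant} allows arbitrary linear conditions, we obtain the following extension of \eqref{eq:example}.

\begin{cor}
Consider a pencil of plane curves of degree $d\ge3$ over a field of characteristic $2$. Suppose that every singular member has a single singular point, which is a node and is not a base point. Then the sum of the Arf invariants of these nodes is the class of the genus $\binom{d-1}{2}$.
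\end{cor}

\end{document}
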